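\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\addtokomafont{sectioning}{\rmfamily}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\CC}{\mathscr{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Commuting projectors for Kitaev models with defects and the necessity of semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

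\begin{document}
\maketitle

\begin{abstract}
We determine when the Kitaev model with defects admits a Hamiltonian of commuting local projectors.
The 2-cells of an oriented surface are labeled by finite-dimensional pivotal Hopf algebras and the 1-cells by finite-dimensional bicomodule algebras, over an algebraically closed field of any characteristic.
If the Hopf algebras, their duals and the bicomodule algebras are semisimple, we construct commuting projectors for every cell decomposition.
In the setting of Koppen's model we identify their ground states with the oriented block space of Fuchs, Schaumann and Schweigert.
Our main result is the converse.
If a Hopf algebra or its dual is not semisimple, a single square patch of side $4r+8$ with this label prevents a non-zero code space from being the common image of commuting idempotents of range $r$.
Along a defect line, such idempotents force the code space to annihilate the Jacobson radical of the label.
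On fine lattices these are the only obstructions.
\end{abstract}

\section{Introduction}

Kitaev's lattice model stores quantum information in the common image of a family of commuting local projectors \cite{Ki}.
It can be built from a semisimple complex Hopf algebra \cite{BMCA}, and its ground states are then those of a Turaev--Viro theory \cite{BK}.
Koppen \cite{Ko} extended it to surfaces with boundaries, line defects and junctions, using bicomodule algebras as Hopf-algebraic counterparts of the bimodule categories of \cite{KK}.
His main theorem provides commuting vertex and plaquette operators under three assumptions: the field has characteristic zero, the Hopf algebras and bicomodule algebras are semisimple, and neither the cell decomposition nor its dual has a loop.
He also announced, without proof, that the ground states form the block space of Fuchs, Schaumann and Schweigert \cite{FSS}.

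Block spaces exist without semisimplicity, and so do the linear equations that describe the ground states.
We call their space of solutions the \emph{code space}.
The known projectors use normalized integrals and separability idempotents, which are absent in the non-semisimple case.
This leaves open whether other commuting projectors, perhaps of longer range, could have the code space as their common image.

The main result of this paper, Theorem \ref{thm:main}, answers this question.
A collection of labels admits commuting local projectors on all cell decompositions if and only if its Hopf algebras, their duals and its bicomodule algebras are semisimple.
The obstruction applies to arbitrary commuting idempotents of any fixed range, with no assumption of self-adjointness or translation invariance.
Theorem \ref{thm:criterion} gives a necessary and sufficient condition for each individual labeled surface with a fine enough lattice.

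\medskip

We proceed in the following steps.
Section \ref{sec:labels} defines the code space for non-semisimple labels.
In Section \ref{sec:existence} we factor the vertex operators into one projector for each half-edge and prove Koppen's theorem for all cell decompositions and in all characteristics (Theorem \ref{thm:existence}).
Theorem \ref{thm:block}, proved in Appendix \ref{app:block}, is the announced identification with the block space.
Section \ref{sec:transparent} studies transparently labeled regions, and Section \ref{sec:obstructions} contains the two obstructions.
In the bulk (Theorem \ref{thm:bulk}), the integral of the Drinfeld double gives a loop operator $\Omega$ which annihilates the code space, although every code state has the form $\Omega\xi$ with $\xi$ unexcited near the loop.
Commuting projectors would turn $\xi$ into a code state without changing $\Omega\xi$.
On a defect line (Theorem \ref{thm:wall}) we use the filtration by powers of the radical.

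\medskip

Other models with defects were constructed from twists \cite{Vo} and from comodule algebras over Hopf and weak Hopf algebras \cite{JKT,JTKC}, and junctions were recently studied through tube algebras \cite{JT}.
These works concern semisimple data.
Without semisimplicity, Meusburger and Vo\ss\ \cite{MV} and Halbig and Kr\"ahmer \cite{HK} obtain topological invariants from Kitaev models by replacing the image of the projectors with a construction combining invariants and coinvariants.
The use of pivotal elements and Hopf modules below has precedents in these papers.
The solvable models of \cite{GLPS} start from graded categories with semisimple generic components and are not of the type treated here.

Among earlier obstructions, \cite{FGHTTW} concerns Hermitian realizations of non-unitary semisimple theories.
Closest to our Theorem \ref{thm:wall} are the theorem of Gioia and Thorngren on the $W$ state \cite{GT} and the appearance of this state in a chain with non-semisimple symmetry \cite{DHY}.
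Lemma \ref{lem:support} is a variant of the local consistency condition of \cite{BHM}, and the averaging in Lemmas \ref{lem:sep} and \ref{lem:WM} follows ideas of \cite{SVO}.

As in \cite{Ko}, we work on oriented surfaces and without a scalar product, so a projector is an idempotent.
We make no claims about gapped Hamiltonians with non-commuting terms, about weak Hopf algebras, or about non-pivotal labels on framed surfaces.

\section{Labels and constraints for surfaces with cell decomposition}\label{sec:labels}

We fix an algebraically closed field $\kk$.
All algebras, modules and comodules are finite-dimensional.
A \emph{pivotal} Hopf algebra is a Hopf algebra $H$ with a group-like element $g$ such that $S^2(x)=gxg^{-1}$ for all $x$.
We call $H$ \emph{bisemisimple} if $H$ and $H^*$ are semisimple.
Besides Maschke's theorem and the fundamental theorem of Hopf modules \cite{Mo}, we use the following results.
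\begin{itemize}
\item[(H1)] A bisemisimple Hopf algebra has $S^2=\id$ \cite{LR,EG}. Hence $g$ is central, and the normalized integral $\lambda\in H^*$ satisfies $\lambda(xy)=\lambda(yx)$ and $\lambda\circ S=\lambda$. In characteristic zero, every semisimple Hopf algebra is bisemisimple \cite{LR}.
\item[(H2)] The Drinfeld double of a finite-dimensional Hopf algebra $H$ is unimodular. It is semisimple if and only if $H$ is bisemisimple \cite{Ra}.
\item[(H3)] The Jacobson radical of a finite-dimensional comodule algebra over a bisemisimple Hopf algebra is a subcomodule \cite{LM}.
\end{itemize}

\subsection{Bicomodule algebras and vertex modules}

Let $\Sigma$ be a closed connected oriented surface with a finite cell decomposition, whose edges are oriented and which has at least one edge.
Each plaquette $p$ is labeled by a pivotal Hopf algebra $(H_p,g_p)$.
An edge $e$ with $p$ on its left and $p'$ on its right is labeled by an $H_p$-$H_{p'}$-bicomodule algebra $K_e$, with coaction $k\mapsto k_{(-1)}\ot k_{(0)}\ot k_{(1)}$.
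The edge is \emph{transparent} if $p$ and $p'$ have the same label $(H,g)$ and $K_e$ is the regular bicomodule algebra $H$.
Surfaces with boundary are included by filling each boundary circle with a plaquette labeled $\kk$.

Each side $\sigma$ of $e$ gives a right coaction $k\mapsto k_{(0)}\ot k_\sigma$ on $K_e$, where
\[
k_\sigma:=k_{(1)}\ \text{ for the right side},\qquad k_\sigma:=S(k_{(-1)})\ \text{ for the left side}.
\]
Walking clockwise around a plaquette, we alternately meet sides of edges and \emph{corners} at vertices (the sites of \cite{Ko}).
We call both \emph{letters}; they form the cyclic \emph{boundary word} of the plaquette.
Every letter occurs exactly once among all boundary words, even in the presence of loops.

\begin{definition}\label{def:module}
A \emph{vertex module} at a vertex $v$ is a vector space $M$ with the following structure.
Each half-edge $h$ at $v$, belonging to an edge $e$, gives an action of $K_e$.
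It is a right action if $h$ is outgoing and a left action if $h$ is incoming, and we write it as $k\cdot_h m$ in both cases.
Each corner $c$ at $v$, in a plaquette $p$, gives a right $H_p$-coaction $\delta_c(m)=m_{(0)}\ot m_c$.

The actions commute with each other, the coactions commute with each other, and $\delta_c$ commutes with the action of each half-edge not adjacent to $c$.
If the clockwise walk arrives at $c$ along the side $\sigma$ of $h$ and leaves along the side $\sigma'$ of $h'\neq h$, then
\begin{equation}\label{eq:straight}
\delta_c(k\cdot_h m)=k_{(0)}\cdot_h m_{(0)}\ot k_\sigma m_c,\qquad
\delta_c(k\cdot_{h'} m)=k_{(0)}\cdot_{h'} m_{(0)}\ot m_c k_{\sigma'}.
\end{equation}
At a univalent vertex we require instead $\delta_c(k\cdot_h m)=k_{(0)}\cdot_h m_{(0)}\ot k_\sigma m_c k_{\sigma'}$.
\end{definition}

Vertex modules are the modules over a finite-dimensional algebra $C_v$ generated by the algebras $K_e$ or $K_e^{\mathrm{op}}$ of the half-edges and the algebras $H_p^*$ of the corners.
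We label each vertex $v$ by a vertex module $M_v$.

\begin{remark}\label{rem:compare}
In \cite{Ko} one has $S^2=\id$ and $g=1$, and $v$ is labeled by a module $Z_v$ over a crossed product algebra.
Write the action of $f\in H_p^*$ at the corner $c$ as $f.z=z_{(0)}f(z_c)$.
Then $M_v=Z_v^*$ carries the transposed actions and the coactions
$\langle m_{(0)},z\rangle m_c=\langle m,z_{(0)}\rangle S(z_c)$.
This translates the straightening formula of \cite{Ko} into \eqref{eq:straight}.
\end{remark}

\subsection{The state space and the code space}

The \emph{configuration space} and the \emph{state space} are
\[
\CC:=\bigotimes_v M_v\ot\bigotimes_e K_e,\qquad \HH:=\CC^*.
\]
The letters give commuting coactions on $\CC$.
A subword $w=\ell_1\cdots\ell_n$ of a boundary word therefore gives a coaction $x\mapsto x_{(0)}\ot x_w$ with $x_w:=x_{\ell_1}\cdots x_{\ell_n}$.
We write $x_p$ when $w$ is the whole boundary word of $p$, read from some starting letter.

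\begin{definition}
A state $\psi$ satisfies the \emph{constraint at a half-edge} $h$ of $e$ at $v$ if, for $m\in M_v$ and $k,a\in K_e$ and with all other tensor factors fixed,
\[
\psi(k\cdot_h m\ot a)=\begin{cases}\psi(m\ot ka),& h\text{ outgoing},\\ \psi(m\ot ak),& h\text{ incoming}.\end{cases}
\]
It satisfies the \emph{constraint at a plaquette} $p$ if $\psi(x_{(0)})\,x_p=\psi(x)\,g_p^{-1}$ for all $x\in\CC$.
The \emph{code space} $\HH_0\subseteq\HH$ consists of the states that satisfy all constraints.
\end{definition}

The next lemma shows that the starting letter is irrelevant.

\begin{lemma}\label{lem:rotate}
Let $x\mapsto x_{(0)}\ot x_a$ and $x\mapsto x_{(0)}\ot x_b$ be commuting right coactions of a pivotal Hopf algebra.
For a linear form $\psi$, the following identities are equivalent:
\[
\psi(x_{(0)})x_ax_b=\psi(x)g^{-1},\qquad
\psi(x_{(0)})x_b=\psi(x_{(0)})S^{-1}(x_a)g^{-1},\qquad
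\psi(x_{(0)})x_bx_a=\psi(x)g^{-1}.
\]
\end{lemma}
\begin{proof}
Apply the first identity to the first factor of $x_{(0)}\ot x_a$ and multiply by $S^{-1}(x_a)$ on the left.
This gives the second.
Apply the second in the same way and multiply by $x_a$ on the right.
Since $S^{-1}(y)g^{-1}=g^{-1}S(y)$, this gives the third.
The third implies the first by symmetry.
\end{proof}

We measure distances in the 1-skeleton, giving each edge length one and placing its tensor factor at its midpoint.
An operator has \emph{range $r$} if it acts as the identity outside a set of tensor factors of diameter at most $r$, called its \emph{support}.
Throughout, $r\geq1$ is an integer.

\begin{definition}
A subspace $V\subseteq\HH$ is \emph{realizable with range $r$} if it is the intersection of the images of finitely many commuting idempotents $P_i$ of range $r$.
\end{definition}

In this case $P:=\prod_iP_i$ projects onto $V$.

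\subsection{Collapsing subcomplexes}

For a subcomplex $D$, let $\CC_D$ be the tensor product over its vertices and edges.
The \emph{constraints in $D$} are those at its plaquettes and at both half-edges of each of its edges.
Their solutions in $\CC_D^*$ form the dual of a quotient $M_D$ of $\CC_D$.

A \emph{leg} of $D$ is a half-edge at a vertex of $D$ whose edge is not in $D$.
Let $\gamma$ be a boundary circle of a regular neighborhood of $D$ that crosses at least one leg.
The legs cut $\gamma$ into \emph{arcs}.
Each arc follows a subword of the boundary word of a plaquette outside $D$, and this subword begins and ends with a corner.

\begin{lemma}\label{lem:collapse}
The actions of the legs and the coactions of the arcs make $\CC_D$ and $M_D$ into vertex modules for a vertex whose half-edges are the legs crossing $\gamma$.
If $D$ is contractible, replacing it by a vertex labeled $M_D$ changes neither $\HH_0$ nor $M_E$ for any subcomplex $E\supseteq D$, up to canonical isomorphism.
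\end{lemma}
\begin{proof}
The action of a leg interacts only with the first letter of one arc and the last letter of one arc.
So \eqref{eq:straight} passes from corners to arcs, and $\CC_D$ is a vertex module.

The relations imposed at a half-edge $h$ of an edge $e$ in $D$ form the image of a map $\CC_D\ot K_e\to\CC_D$, the difference of the two sides of the constraint.
This map commutes with the actions of the legs.
By \eqref{eq:straight} it is colinear for each arc, if we insert the coactions of the extra factor $K_e$ between the sides of $h$ and their adjacent corners.
The coaction of a plaquette in $D$ commutes with the legs and the arcs, since its letters lie on no arc and are adjacent to no leg.
Thus all relations form a submodule.
The last assertion follows by imposing the constraints in $D$ first, using Lemma \ref{lem:rotate} to start each remaining boundary word at the beginning of an arc.
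\end{proof}

Suppose that $\gamma$ crosses at least two legs.
We may \emph{cap off} $\gamma$ by joining these legs to a new vertex $\infty$ and adding one plaquette for each arc.
Call the resulting complex $\widehat D$.
For a vertex module $Y$ of the type given by $\gamma$, let $Y^\vee$ be $Y^*$ with the transposed actions and the coactions
\[
\langle\varphi_{(0)},y\rangle\,\varphi_c:=\langle\varphi,y_{(0)}\rangle\,S^{-1}(y_c)g^{-1}.
\]

\begin{lemma}\label{lem:cap}
The space $Y^\vee$ is a vertex module at $\infty$.
With this label, $M_{\widehat D}^*$ is isomorphic to the space $\Hom(M_D,Y)$ of morphisms of vertex modules.
\end{lemma}
\begin{proof}
A walk that leaves an arc along a side $\sigma$ arrives at $\infty$ along $\sigma$, and conversely.
Pairing the right-hand sides of \eqref{eq:straight} for $Y^\vee$ with $y$ therefore gives
\begin{align*}
&\langle\varphi,k_{(0)}\cdot y_{(0)}\rangle\,(k_\sigma)_{(2)}S^{-1}((k_\sigma)_{(1)})\,S^{-1}(y_c)g^{-1},\\
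&\langle\varphi,k_{(0)}\cdot y_{(0)}\rangle\,S^{-1}(y_c)\,S^{-1}((k_{\sigma'})_{(1)})g^{-1}(k_{\sigma'})_{(2)}.
\end{align*}
Both equal $\langle\varphi,k\cdot y_{(0)}\rangle S^{-1}(y_c)g^{-1}$, as required.

The solutions of the new half-edge constraints are the forms $x\ot a\ot\varphi\mapsto\langle\varphi,f(a\cdot x)\rangle$, where $a$ collects the entries on the new edges and $f:M_D\to Y$ intertwines the actions.
For a new plaquette, the product of the coactions of its arc and its two new sides is the arc coaction of $a\cdot x$.
By the second identity of Lemma \ref{lem:rotate}, its constraint says that $f$ is colinear for this arc.
\end{proof}

\section{Construction of commuting projectors}\label{sec:existence}

A \emph{separability idempotent} of an algebra $K$ is an element $s=s^1\ot s^2\in K\ot K$ with $ks^1\ot s^2=s^1\ot s^2k$ for all $k$ and $s^1s^2=1$.
It exists if and only if $K$ is semisimple.
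In positive characteristic there need not be a symmetric one, but coinvariance is all we shall use.

\begin{lemma}\label{lem:sep}
A semisimple bicomodule algebra $K$ over bisemisimple Hopf algebras $H,H'$ has a separability idempotent that is coinvariant for both diagonal coactions on $K\ot K$.
\end{lemma}
\begin{proof}
Regard $K$ as a right comodule algebra over $H^{\mathrm{cop}}\ot H'$, and let $\lambda$ be the normalized integral on this Hopf algebra.
For any separability idempotent $q$, put $s:=q_{(0)}\lambda(q_{(1)})$, using the diagonal coaction.
Then $s$ is coinvariant, and $s^1s^2=1$ because multiplication is colinear.
For the outer actions of $K$ on $K\ot K$ we have $kq=qk$, and so by (H1)
\[
ks=(k_{(0)}q)_{(0)}\,\lambda\big(S(k_{(1)})(k_{(0)}q)_{(1)}\big)
=q_{(0)}k_{(0)}\,\lambda\big(S(k_{(2)})q_{(1)}k_{(1)}\big)=sk.\qedhere
\]
\end{proof}

Assume that all $H_p$ are bisemisimple and all $K_e$ are semisimple.
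Choose such an element $s$ for each edge.
For a half-edge $h$ of $e$ at $v$, define an operator $a_h$ on the factor $M_v\ot K_e$ of $\CC$, and for a plaquette $p$ define an operator $b_p$ on $\CC$, by
\[
a_h(m\ot a):=\begin{cases} ms^1\ot s^2a,& h\text{ outgoing},\\ s^2m\ot as^1,& h\text{ incoming},\end{cases}
\qquad b_p(x):=x_{(0)}\,\lambda_p(x_pg_p).
\]
By (H1), $b_p$ does not depend on the starting letter.
Let $A_h$ and $B_p$ be the transposed operators on $\HH$.

\begin{theorem}\label{thm:existence}
Suppose that all $H_p$ are bisemisimple and all $K_e$ are semisimple.
For every cell decomposition and all vertex labels, the operators $A_h$ and $B_p$ are pairwise commuting idempotents.
The image of each is the space of solutions of the corresponding constraint.
In particular, with $A_v:=\prod_{h\text{ at }v}A_h$,
\[
\HH_0=\bigcap_v\operatorname{im}A_v\cap\bigcap_p\operatorname{im}B_p .
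\]
\end{theorem}
\begin{proof}
The identity $ks=sk$ shows that $A_h\psi$ satisfies the constraint at $h$, and $s^1s^2=1$ shows that $A_h$ fixes every solution.
The operator $b_p$ projects onto the coinvariants of the coaction $x\mapsto x_{(0)}\ot x_pg_p$ along the other isotypic components.
So the image of $B_p$ is also as claimed.

The $a_h$ commute with each other, since the actions at a vertex commute and left and right multiplication on $K_e$ commute.
The $b_p$ commute with each other, since they involve different letters.

Now fix $h$ and $p$.
The operator $a_h$ commutes with the coactions of all letters other than the two sides of $h$ and the corners adjacent to $h$.
If $v$ is not univalent, these four letters form two blocks, each consisting of two consecutive letters of a boundary word.
For outgoing $h$, formula \eqref{eq:straight} shows that the coactions of these blocks on $ms^1\ot s^2a$ have the Hopf algebra components
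\[
m_c\,s^1_{(1)}s^2_{(1)}\,a_{(1)}\qquad\text{and}\qquad S(a_{(-1)})\,S(s^1_{(-1)}s^2_{(-1)})\,m_{c'} .
\]
For incoming $h$ they are
\[
a_{(1)}\,s^1_{(1)}s^2_{(1)}\,m_c\qquad\text{and}\qquad m_{c'}\,S(s^1_{(-1)}s^2_{(-1)})\,S(a_{(-1)}).
\]
By coinvariance of $s$, the middle factors drop out, so $a_h$ commutes with the coaction of each block.
If $v$ is univalent, the same computation applies to the single block consisting of side, corner and side.
We may start the boundary word of $p$ so that no block is split.
Then $a_h$ commutes with the coaction of the whole word, and hence with $b_p$.
\end{proof}

In characteristic zero the symmetric separability idempotent is coinvariant \cite[Section 3.2]{Ko}.
If we choose it as $s$ and take $g_p=1$, then Remark \ref{rem:compare} identifies $A_v$ and $B_p$ with Koppen's operators.
Thus his theorem holds without the regularity assumption, and $\HH_0$ is the ground-state space of his Hamiltonian.

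\begin{theorem}\label{thm:block}
Suppose that $S^2=\id$ and $g_p=1$ for all plaquette labels.
Then $\HH_0$ is canonically isomorphic to the block space of \cite{FSS}, in the oriented conventions of \cite[Appendix A]{Ko}, for the representation categories of the labels.
\end{theorem}

We recall the definition of this space and prove the theorem in Appendix \ref{app:block}.

\section{Vertex modules at transparent edges}\label{sec:transparent}

We now drop all assumptions of semisimplicity.

\subsection{Merging half-edges}

An incoming transparent half-edge can be turned into an outgoing one.
Put $m\cdot x:=S^{-1}(x)m$, and replace $m_c$ by $gm_c$ at the corner where the walk arrives along this half-edge.
Since $gS^{-1}(x)=S(x)g$, this preserves \eqref{eq:straight} and gives an isomorphism of categories of vertex modules.
We use it without further mention.

\begin{lemma}\label{lem:merge}
Let $h$ be a transparent half-edge with label $H$ at a vertex of valence at least two, and let $c$ be an adjacent corner.
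For a vertex module $M$ put $M^c:=\{m:\delta_c(m)=m\ot g\}$.
\begin{itemize}
\item[(a)] The action at $h$ gives a bijection $M^c\ot H\to M$.
\item[(b)] Suppose that $h$ and the other half-edge $h'$ adjacent to $c$ are outgoing, and that $h'$ is labeled $K$.
Then $M\mapsto M^c$ is an equivalence onto the category of vertex modules for the vertex with $h$ removed.
Here $k\in K$ acts by $k_{(0)}$ at $h'$ together with $k_{(1)}$ or $k_{(-1)}$ at $h$, according as $h$ is to the right or to the left of $h'$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), take $h$ outgoing.
Up to multiplication of $\delta_c$ by a group-like element, \eqref{eq:straight} makes $M$ a Hopf module, either directly or after converting $\delta_c$ into a left coaction with $S^{-1}$.
The fundamental theorem of Hopf modules gives the bijection.
The same argument works with any group-like element in place of $g$, so it also covers incoming $h$.

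For (b), let $h$ be to the right of $h'$; the other case is symmetric.
We have
\[
\delta_c\big(m\cdot(k\ot x)\big)=m_{(0)}\cdot(k_{(0)}\ot x_{(2)})\ot S(x_{(1)})\,m_c\,k_{(1)}.
\]
Since $S(x_{(2)})gx_{(1)}=\varepsilon(x)g$, the elements $k_{(0)}\ot k_{(1)}$ preserve $M^c$.
The relations at the remaining corners follow from coassociativity.

Conversely, $K\ot H$ is a trivalent vertex module.
The outgoing half-edges $h',h$ act by right multiplication, and an incoming $K$ acts by left multiplication with $k_{(0)}\ot k_{(1)}$.
The coactions are determined by \eqref{eq:straight}, with $1\ot1$ coinvariant at the outer corners and of type $g$ at $c$.
The bijection $k\ot x\mapsto k_{(0)}\ot k_{(1)}x$ shows that $K\ot H$ is a free left $K$-module on $1\ot H$.
Given a module $B$ for the smaller vertex, Lemma \ref{lem:collapse} yields the vertex module $B\ot_K(K\ot H)\cong B\ot H$.
Its coaction at $c$ is $b\ot x\mapsto b\ot x_{(2)}\ot S(x_{(1)})g$, so applying $(-)^c$ returns $B$.
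The natural morphism $M^c\ot_K(K\ot H)\to M$ is bijective by (a).
\end{proof}

Suppose that all $n$ half-edges at a vertex are transparent with label $H$, and put $d:=\dim H$.
By merging them we reach a univalent vertex, whose modules satisfy
\[
\delta(mx)=m_{(0)}x_{(2)}\ot S(x_{(1)})m_{(1)}x_{(3)}.
\]
These are the Yetter--Drinfeld modules over $H$.
Hence the category of vertex modules is equivalent to the category of modules over a Drinfeld double $\mathcal D$, which by (H2) is semisimple if and only if $H$ is bisemisimple.
The dimension of the $\mathcal D$-module corresponding to $M$ is the \emph{rank}
\[
\rk M:=\dim M/d^{\,n-1}.
\]
Modules of rank one are simple.
They include the vacuum label, which corresponds to the trivial $\mathcal D$-module.

\begin{lemma}\label{lem:central}
Let $H$ be not bisemisimple, and let $L$ be a vertex module of rank one at such a vertex $v$.
There is a central element $z\in C_v$ such that $zL=0$, and such that every morphism $X\to L$ from a projective vertex module $X$ vanishes on the kernel of $z:X\to X$.
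\end{lemma}
\begin{proof}
Central elements are natural endomorphisms of the identity functor, so we may work with $\mathcal D$-modules.
Let $\chi$ be the character corresponding to $L$.
By (H2), $\mathcal D$ has a two-sided integral $\Lambda\neq0$, and $\varepsilon(\Lambda)=0$ by Maschke's theorem.
The algebra automorphism $\tau(a):=\chi(S(a_{(1)}))a_{(2)}$ satisfies $\chi\circ\tau=\varepsilon$.
Thus $z:=\tau(\Lambda)$ satisfies $az=\chi(a)z=za$ and $\chi(z)=0$.
On the regular module the kernel of $z$ is $\ker\chi$, and all morphisms to $L$ are multiples of $\chi$.
The assertion passes to direct sums and direct summands.
\end{proof}

Next consider a vertex with one incoming and one outgoing half-edge labeled by the same $H$-$H'$-bicomodule algebra $K$, with $a$ transparent half-edges on the left of this line and $b$ on the right.
Merge the transparent half-edges into the outgoing one.
We call a vertex module \emph{plain} if this turns it into the regular bimodule $K$ with the coactions of its two sides.
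By the proof of Lemma \ref{lem:merge}, the plain module is
\[
T=H^{\ot a}\ot K\ot H'^{\ot b}.
\]
The outgoing half-edges act by right multiplication, and the incoming $K$ acts by left multiplication through the iterated coaction.
An arbitrary vertex module is $B\ot_KT$, where $B$ is the bivalent module obtained from it by merging.

The bijection used in that proof shows that $T$ is free both as a left and as a right $K$-module.
It also shows that
\begin{equation}\label{eq:ideal}
IT=H^{\ot a}\ot I\ot H'^{\ot b}=TI
\end{equation}
for every ideal $I\subseteq K$ which is a subbicomodule.

\subsection{Collapsing transparent edges}

\begin{lemma}\label{lem:moves}
Let $e$ be a transparent edge with label $H$ of dimension $d$.
\begin{itemize}
\item[(a)] Suppose that $e$ joins distinct vertices with labels $M$ and $M'$, and that the second vertex has valence at least two.
Collapsing $e$ gives a direct sum of $\dim M'/d$ copies of $M$, as a module over the remaining half-edges of $M$.
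\item[(b)] Suppose that $e$ is a loop bounding a monogon, at a vertex of valence at least three with label $M$.
Collapsing the monogon gives a label $N$ with $M\cong N^{\oplus d^2}$, as a module over the half-edges that are not next to $e$ in the cyclic order.
\end{itemize}
\end{lemma}
\begin{proof}
In (a) the new label is the tensor product of $M$ and $M'$ over $H$, and $M'$ is free by Lemma \ref{lem:merge}(a).

In (b), let $c$ be the corner of the monogon, and let $c_1,c_2$ be the other two corners adjacent to the half-edges of $e$.
They are distinct, and each is adjacent to only one half-edge of $e$.
Put $M_0:=M^{c_1}\cap M^{c_2}$, which is stable under $\delta_c$.
Two applications of Lemma \ref{lem:merge}(a) give a bijection $H\ot M_0\ot H\to M$, $y\ot m\ot x\mapsto ymx$.
The solutions of the two half-edge constraints are therefore the forms
\[
ymx\ot a\longmapsto f(m\ot xay),\qquad f\in(M_0\ot H)^*.
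\]
Suppose that the monogon is on the right of $e$.
Its coaction has the component $y_{(2)}m_cx_{(2)}a_{(2)}$, and by Lemma \ref{lem:rotate} we may move $y_{(2)}$ to the end.
So its constraint says that $f$ is a colinear map from the tensor product comodule $M_0\ot H$ to the one-dimensional comodule given by $g^{-1}$.
The map $m\ot u\mapsto m_{(0)}\ot m_cu$ identifies $M_0\ot H$ with the same space with coaction on $H$ only.
As $H$ is a free $H^*$-module of rank one, we obtain $N\cong M_0$.
If the monogon is on the left, the same argument applies with the order of the factors reversed.
All these maps commute with the stated actions.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $D$ be a contractible subcomplex with at least one leg, all of whose edges and legs are transparent.
Then $\rk M_D=\prod_{v\in D}\rk M_v$.
\end{proposition}
\begin{proof}
Contract the edges of a spanning tree one at a time.
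Since there is a leg, each has an endpoint of valence at least two.
What remains is a contractible planar complex with one vertex, and an innermost loop in it bounds a monogon.
Collapse these monogons one at a time.
By Lemma \ref{lem:moves}, ranks multiply in steps of the first kind and are unchanged in steps of the second.
\end{proof}

\section{Obstructions to commuting projectors}\label{sec:obstructions}

\subsection{Patches}

Write $Q_R$ for the square $[-R,R]^2$ with its decomposition into unit squares.

\begin{definition}
A \emph{patch of radius $R$} is a subcomplex of $\Sigma$ identified with $Q_R$, all of whose vertices are four-valent in $\Sigma$.
It is an \emph{$H$-patch} if all its edges and legs are transparent with label $H$ and all its vertex labels have rank one.
It is a \emph{$K$-wall patch} if the edges and legs along the horizontal axis, called the \emph{wall}, point to the right and are labeled $K$, all other edges and legs are transparent, the vertex labels on the wall are plain, and all other vertex labels have rank one.
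\end{definition}

No condition is imposed on the rest of $\Sigma$.
We first describe what a space of solutions looks like inside a small square.

\begin{lemma}\label{lem:support}
Let $V\subseteq\HH$ be a subspace whose elements satisfy the constraints in a patch $Q_R$, and let $W\subseteq Q_{R-1}$ be a square subcomplex.
Put
\[
N_W:=\{m\in M_W:\ \psi(m\ot y)=0\text{ for all }\psi\in V\text{ and all configurations }y\text{ outside }W\}.
\]
Then $N_W$ is a vertex submodule of $M_W$.
If an operator supported in $W$ fixes $V$ pointwise, then it fixes every state that satisfies the constraints in $W$ and vanishes on $N_W$.
\end{lemma}
\begin{proof}
The constraint at a leg moves its action from $m$ to $y$.
Each plaquette adjacent to $W$ meets $W$ in a single arc.
The second identity of Lemma \ref{lem:rotate} therefore moves the coaction of this arc from $m$ to $y$.
This proves the first claim.
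If the operator is the transpose of $u\in\End(\CC_W)$, then the class of $ux-x$ lies in $N_W$ for all $x\in\CC_W$, which proves the second.
\end{proof}

\subsection{Non-semisimple Hopf algebras in the bulk}

\begin{theorem}\label{thm:bulk}
Let $H$ be a pivotal Hopf algebra that is not bisemisimple, and suppose that $\Sigma$ contains an $H$-patch of radius $R=2r+4$.
Then no non-zero subspace $V\subseteq\HH$ whose elements satisfy the constraints in this patch is realizable with range $r$.
\end{theorem}
\begin{proof}
Put $n:=r+2$.
Let $Q_n^\circ$ and $Q_R^\circ$ be the annuli obtained from $Q_n$ and $Q_R$ by deleting the origin with its four edges and four plaquettes.
Consider
\[
L:=M_{Q_n},\qquad X:=M_{Q_n^\circ}
\]
as vertex modules for the circle around $Q_n$, and let $C$ be the corresponding vertex algebra.
By Proposition \ref{prop:rank}, $L$ has rank one.

\emph{Step 1: $X$ is projective.}
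Cap off the outer circle of $Q_n^\circ$ with the label $Y^\vee$, where $Y$ is any $C$-module.
The result is a disc with four legs.
Lemma \ref{lem:cap} and Proposition \ref{prop:rank} give
\[
\dim\Hom(X,Y)=(\dim H)^3\rk Y.
\]
So the left exact functor $\Hom(X,-)$ is additive in dimension on short exact sequences, and hence exact.

\emph{Step 2: a loop operator that annihilates $V$.}
Choose $z\in C$ for $L$ as in Lemma \ref{lem:central}.
By Lemma \ref{lem:collapse}, $z$ acts on $\CC_{Q_n}$, and this action involves only the tensor factors on the boundary cycle $\partial Q_n$.
Let $\Omega$ be the transposed operator on $\HH$.
Every $\psi\in V$ factors through $L$ and $zL=0$, so
\begin{equation}\label{eq:kill}
\Omega V=0.
\end{equation}

\emph{Step 3: every $\psi\in V$ equals $\Omega\xi$ for a state $\xi$ satisfying the constraints in $Q_R^\circ$.}
For a $C$-module $Y$, let $F(Y)$ be the space $M_{Q_R}$ computed after replacing $Q_n$ by a single vertex labeled $Y$.
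The functor $F$ is right exact, being the cokernel of a natural transformation between exact functors.
By Proposition \ref{prop:rank} it multiplies dimensions by a constant.
Hence it is exact.

We have $F(X)=M_{Q_R^\circ}$.
Thus the states satisfying the constraints in $Q_R^\circ$ are the linear forms on $F(X)\ot\CC'$, where $\CC'$ collects the remaining tensor factors.
On these states $\Omega$ acts by precomposition with $F(z)\ot\id$, where $z$ is regarded as an endomorphism of $X$.

Fix a configuration $y$ of the origin and its four edges.
Then $x\mapsto[x\ot y]$ is a morphism $X\to L$, which vanishes on $\ker z$ by Step 1 and Lemma \ref{lem:central}.
Consequently $\psi$ vanishes on
\[
F(\ker z)\ot\CC'=\ker(F(z)\ot\id).
\]
It therefore factors as $\xi\circ(F(z)\ot\id)$, as claimed.

\emph{Step 4: the contradiction.}
Suppose that commuting idempotents $P_i$ of range $r$ realize $V\neq0$.
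If the support of $P_i$ meets $\partial Q_n$, it lies in a square $W=w+Q_{r+1}$ centered at a vertex $w$ of $\partial Q_n$.
This square lies in $Q_{R-1}$ and avoids the origin.
The module $M_W$ has rank one and is thus simple.
Since $V\neq0$, Lemma \ref{lem:support} gives $N_W=0$, and shows that $P_i$ fixes every state satisfying the constraints in $W$.

Let $0\neq\psi\in V$, and choose $\xi$ as in Step 3.
Let $P'$ be the product of those $P_i$ whose support does not meet $\partial Q_n$.
We have just seen that the others fix $\xi$, so $P'\xi=P\xi\in V$.
Moreover $P'$ commutes with $\Omega$.
By \eqref{eq:kill},
\[
\psi=P'\psi=P'\Omega\xi=\Omega P'\xi=0,
\]
a contradiction.
\end{proof}

The theorem applies, for example, to the Taft algebras over $\mathbb C$, and to the group algebra of a finite group whose order is divisible by the characteristic.
It does not use any degeneracy of the code space, and it holds on the sphere.

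\subsection{Non-semisimple bicomodule algebras on defect lines}

Let $K$ be a bicomodule algebra over bisemisimple Hopf algebras $H,H'$, and let $J$ be its Jacobson radical.
By (H3), the powers of $J$ are subbicomodules.
The following lemma contains the Wedderburn--Malcev theorem for comodule algebras \cite{SVO}; we include the short proof.

\begin{lemma}\label{lem:WM}
There is a bicolinear algebra endomorphism $\pi$ of $K$ with $\pi(J)=0$ and $\pi(k)\equiv k\pmod J$ for all $k$.
It maps every ideal of $K$ into itself.
\end{lemma}
\begin{proof}
Suppose that a bicolinear algebra section $K/J\to K/J^j$ is given.
Bicomodules are semisimple, so it lifts to a bicolinear map $t:K/J\to K/J^{j+1}$.
Then $\omega(a,b):=t(ab)-t(a)t(b)$ is a Hochschild cocycle with values in $J^j/J^{j+1}$.
Let $s$ be a coinvariant separability idempotent of $K/J$, and put $f(a):=\omega(a,s^1)s^2$.
The map $f$ is bicolinear, and the cocycle identity gives
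\[
\omega(a,b)=af(b)-f(ab)+f(a)b.
\]
So $t+f$ is multiplicative.
It is unital, since an idempotent congruent to $1$ modulo $J$ equals $1$.
Induction gives a section $K/J\to K$, and we let $\pi$ be its composite with the quotient map.

If $I$ is an ideal, then $\pi(I)$ is an ideal of the semisimple algebra $\pi(K)$, generated by an idempotent $\pi(i)$ with $i\in I$.
This idempotent lies in $I+J$, so it is nilpotent modulo $I$ and hence belongs to $I$.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $W=Q_t$, $t\geq1$, be a centered square in a $K$-wall patch.
Then $M_W$ is a non-zero free $K$-module for each of its two wall legs.
Every vertex submodule of $M_W$ has the form $IM_W$ for an ideal $I\subseteq K$ acting at the incoming wall leg.
\end{lemma}
\begin{proof}
Contracting the wall edges in $W$ gives $T\ot_K\cdots\ot_KT$, which is free on both sides.
Next contract the vertical edges, working outwards from the wall, and then collapse the resulting monogons.
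No loop is next to a wall leg in the cyclic order, since the neighbors of a wall leg are the horizontal legs at heights $\pm1$.
By Lemma \ref{lem:moves}, a direct sum of copies of $M_W$ is free on both sides.
The same lemma shows that
\[
\dim M_W=\dim K\,(\dim H)^a(\dim H')^a,
\]
where $a$ is the number of transparent legs on each side of the wall.
Freeness of $M_W$ follows from the Krull--Schmidt theorem.

Merge all transparent legs into the outgoing wall leg.
This gives a bivalent module $B$ with $\dim B=\dim K$ and $M_W\cong B\ot_KT'$, where $T'$ is plain.
As a left $K$-module, $M_W$ is a direct sum of copies of $B$.
Hence $B\cong K$ as a left module, again by Krull--Schmidt.

The annihilator $I'$ of the right action on $B$ is a subbicomodule by \eqref{eq:straight}.
By \eqref{eq:ideal} it annihilates the free right module $M_W$, so $I'=0$.
The right action therefore gives all left module endomorphisms of $B\cong K$, by dimension.
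It follows that every subbimodule of $B$ is $IB$ for an ideal $I$.
By Lemma \ref{lem:merge}, every vertex submodule of $M_W$ is generated under the transparent legs by such a subbimodule, and thus equals $IM_W$.
\end{proof}

We say that a state \emph{vanishes on $I$ at $e$} if it vanishes on all configurations whose entry at the edge $e$ lies in $I$.

\begin{theorem}\label{thm:wall}
Let $K$ be a bicomodule algebra over bisemisimple Hopf algebras, and suppose that $\Sigma$ contains a $K$-wall patch of radius $2r+4$.
Let $V\subseteq\HH$ be realizable with range $r$, and suppose that its elements satisfy the constraints in this patch.
Then every element of $V$ vanishes on the radical $J$ of $K$ at every wall edge of the patch.
\end{theorem}
\begin{proof}
By \eqref{eq:ideal} and the half-edge constraints, a factor from $J^j$ can be moved along the wall.
So for $\psi\in V$, vanishing on $J^j$ at one wall edge is equivalent to vanishing on $J^j$ at all of them.
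Suppose that the theorem fails.
Choose $j\geq1$ maximal such that some $\psi\in V$ does not vanish on $J^j$, and fix such a $\psi$.

Let $W:=Q_{r+1}$, let $e_0$ be the wall edge starting at the origin, and let $e_1$ be the wall edge starting at $(2r+2,0)$.
A set of diameter at most $r$ lies in $W$ if it contains $e_0$, and is disjoint from $W$ if it contains $e_1$.
Let $\Pi$ be the operator on $\CC_W$ that applies the map $\pi$ of Lemma \ref{lem:WM} to every wall edge and to the factor $K$ of every wall vertex label $H\ot K\ot H'$.
Write
\[
\psi=\psi'+\psi'',\qquad \psi':=\psi\circ\Pi,\qquad\psi'':=\psi\circ(\id-\Pi).
\]
Let $P_i$ be commuting idempotents of range $r$ realizing $V$, with product $P$.
We show that both $P\psi'$ and $P\psi''$ vanish on $J^j$.
This contradicts $P\psi=\psi$.

Since $\pi$ is a bicolinear algebra map, $\Pi$ commutes with all coactions and all transparent actions, and it turns the action of $k$ along the wall into that of $\pi(k)$.
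Hence $\Pi$ descends to $M_W$, and there it satisfies $\Pi(km)=\pi(k)\Pi(m)$ at the incoming wall leg.
By Lemmas \ref{lem:support} and \ref{lem:wall}, $N_W=IM_W$ for some ideal $I$.
As $\pi(I)\subseteq I$, the state $\psi'$ satisfies the constraints in $W$ and vanishes on $N_W$.
By Lemma \ref{lem:support}, it is fixed by each $P_i$ whose support contains $e_0$.
Thus $P\psi'$ is obtained from $\psi'$ by operators that do not act on $e_0$.
Since $\psi'$ vanishes on $J$ at $e_0$, so does $P\psi'$.

Each $P_i$ whose support contains $e_1$ fixes $\psi$ and commutes with the transpose of $\Pi$, so it fixes $\psi''$.
Thus $P\psi''$ is obtained from $\psi''$ by operators that do not act on $e_1$.
The image of $\id-\Pi$ is spanned by configurations having an entry in $J$ at some wall edge or wall vertex of $W$.
Moving this factor to $e_1$, and using that $\psi$ vanishes on $J^{j+1}$, we see that $\psi''$ vanishes on $J^j$ at $e_1$.
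So does $P\psi''$.
Both $P\psi'$ and $P\psi''$ lie in $V$, so they vanish on $J^j$ at every wall edge.
\end{proof}

\subsection{The criterion for commuting projectors}

Some largeness assumption on the lattice is unavoidable, since on a lattice of diameter at most $r$ every subspace is realizable with range $r$.

\begin{definition}
A labeled cell decomposition is \emph{$r$-fine} if the following hold.
\begin{itemize}
\item Every plaquette has at most $2r$ sides.
\item For each plaquette label $H$ that is not bisemisimple, there is an $H$-patch of radius $2r+4$.
\item Each non-transparent edge whose label $K$ is not semisimple is joined to the wall of a $K$-wall patch of radius $2r+4$ by a line of $K$-labeled edges through plainly labeled vertices.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $\Sigma$ have an $r$-fine labeled cell decomposition with $\HH_0\neq0$.
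Then $\HH_0$ is realizable with range $r$ if and only if
\begin{itemize}
\item[(i)] every $H_p$ is bisemisimple, and
\item[(ii)] every element of $\HH_0$ vanishes on the radical $J(K_e)$ at every edge $e$.
\end{itemize}
\end{theorem}
\begin{proof}
If $\HH_0$ is realizable, Theorem \ref{thm:bulk} gives (i).
In particular, transparent edges have semisimple labels.
Theorem \ref{thm:wall} gives (ii) inside the wall patches, and \eqref{eq:ideal} propagates it along the lines.

Conversely, assume (i) and (ii).
By (H3), we obtain new labels
\[
\overline K_e:=K_e/J(K_e),\qquad \overline M_v:=M_v\Big/\sum_hJ(K_{e})\cdot_hM_v,
\]
where $h$ runs over the half-edges at $v$ and $e$ is the edge of $h$.
Their state space is a subspace of $\HH$.
By (ii) and the half-edge constraints, their code space is exactly $\HH_0$.
Choose an idempotent on each tensor factor of $\HH$ with image $\overline K_e^{\,*}$ or $\overline M_v^{\,*}$, respectively.
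Extend each projector of Theorem \ref{thm:existence} for the new labels to $\HH$ by first applying the chosen idempotents on its support.
The extended operators and the chosen idempotents all commute, have range $r$, and have common image $\HH_0$.
\end{proof}

We can now state the main result.
A \emph{system of labels} is a set of pivotal Hopf algebras together with a set of bicomodule algebras over pairs of them, containing the regular bicomodule algebras.

\begin{theorem}\label{thm:main}
For a system of labels, the following are equivalent.
\begin{itemize}
\item[(a)] All its Hopf algebras, their duals and all its bicomodule algebras are semisimple.
\item[(b)] For every cell decomposition labeled from the system, and all vertex labels, the solution spaces of the half-edge and plaquette constraints are the images of commuting idempotents, each supported on the tensor factors involved in its constraint.
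\item[(c)] There is an $r$ such that $\HH_0$ is realizable with range $r$ for every cell decomposition of the sphere that is labeled from the system and has plaquettes with at most four sides, and for all vertex labels.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem \ref{thm:existence} shows that (a) implies (b), and (b) implies (c) with $r=2$.

Assume (c), and let $Q$ be an $H$-patch or a $K$-wall patch of radius $2r+4$, with $H$ or $K$ from the system.
Cap it off with the label $M_Q^\vee$.
This gives a cell decomposition of the sphere whose plaquettes have at most four sides.
By Lemma \ref{lem:cap}, its code space is $\Hom(M_Q,M_Q)$.

For an $H$-patch, $M_Q$ has rank one, so this space is non-zero.
Theorem \ref{thm:bulk} shows that $H$ is bisemisimple.
This applies to all Hopf algebras of the system, so Theorem \ref{thm:wall} applies to every $K$-wall patch.
The code state corresponding to $\id_{M_Q}$ therefore vanishes on $J(K)$ at the wall edges, and by \eqref{eq:ideal} also at the wall legs.
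This means that $J(K)M_Q=0$.
Since $M_Q$ is non-zero and free by Lemma \ref{lem:wall}, we conclude that $J(K)=0$.
\end{proof}

\appendix

\section{The code space as a block space}\label{app:block}

Here $S^2=\id$ and $g_p=1$.
Put $K:=\bigotimes_eK_e$ and $Z:=\bigotimes_vZ_v$, with $Z_v=M_v^*$ as in Remark \ref{rem:compare}.
The actions at the sources and targets of the edges make $Z$ a $K$-bimodule.

We recall the construction of \cite[Section 4]{FSS}.
That paper works with framed surfaces.
We use the oriented form of its definition, as in \cite[Appendix A]{Ko}, in which all double duals are identified with the identity.
The \emph{pre-block space} is
\[
\mathrm T^{\mathrm{pre}}(Z)=\Hom_{K\text{-}K}\Big(\int_{N\in K\text{-mod}}N\ot N^*,\ Z\Big).
\]
An $H_p$-module $X$ can be inserted at either end of a side of $p$, using the bimodule category structure of $K_e$-mod.
It can be transported along a side by the duality adjunction, and across a corner by the balancing of $Z_v$.
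The \emph{block space} is the subspace of $\mathrm T^{\mathrm{pre}}(Z)$ on which, for every $p$ and $X$, two maps agree.
The first inserts a coevaluation for $X$ and transports $X$ once around $p$.
The second inserts the opposite coevaluation.

\begin{proof}[Proof of Theorem \ref{thm:block}]
The end is the endomorphism algebra of the forgetful functor, which is the regular bimodule $K$.
Hence
\[
\mathrm T^{\mathrm{pre}}(Z)=\{z\in Z:\ kz=zk\text{ for all }k\in K\}.
\]
Inserting $X$ at the source or at the target of the right side of $e$ replaces the condition for $k\in K_e$ by
\[
k_{(0)}z\ot k_{(1)}x=zk\ot x\qquad\text{or}\qquad kz\ot x=zk_{(0)}\ot S(k_{(1)})x,
\]
respectively, where $z\ot x$ stands for an element of $Z\ot X$.
For the left side, replace $k_{(1)}$ by $k_{(-1)}$.
By the antipode axiom, the two conditions define the same subspace of $Z\ot X$, and the duality adjunction is the identity of this subspace.
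The balancing at a corner $c$, in the clockwise direction, is $z\ot x\mapsto z_{(0)}\ot z_cx$ by \cite[Appendix A]{Ko}.

Let $c_1,\dots,c_n$ be the corners of $p$ in clockwise order.
Transport around $p$ is then $z\ot x\mapsto z_{(0)}\ot z_{c_n}\cdots z_{c_1}x$.
With dual bases $(x_i)$ and $(x^i)$, the block condition reads
\[
\sum_iz_{(0)}\ot z_{c_n}\cdots z_{c_1}x_i\ot x^i=\sum_iz\ot x_i\ot x^i.
\]
Taking the regular module shows that it holds for all $X$ if and only if
\begin{equation}\label{eq:flat}
z_{(0)}\ot z_{c_n}\cdots z_{c_1}=z\ot1.
\end{equation}

On the other hand, $\HH=\Hom_\kk(K,Z)$, and the half-edge constraints say that a map $K\to Z$ is a bimodule map.
Their solutions therefore correspond to the elements $z\in\mathrm T^{\mathrm{pre}}(Z)$, through $\psi(m\ot a)=\langle ma,z\rangle$ for $m\in\bigotimes_vM_v$ and $a\in K$.
Start the boundary word of $p$ so that no side is separated from the corner at its source.
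By \eqref{eq:straight}, the surjection $m\ot a\mapsto ma$ takes the coaction of this word to the product of the corner coactions.
Together with Lemma \ref{lem:rotate}, this shows that the constraint at $p$ is equivalent to
\[
\langle m_{(0)},z\rangle\,m_{c_1}\cdots m_{c_n}=\langle m,z\rangle\,1\qquad\text{for all }m.
\]
By Remark \ref{rem:compare}, the left-hand side is $\langle m,z_{(0)}\rangle\,S(z_{c_n}\cdots z_{c_1})$.
So the constraint at $p$ is \eqref{eq:flat}, and evaluation at $1\in K$ is the required isomorphism.
\end{proof}

\end{document}
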